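# A direct construction of connected, group and locally convex pd-examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász, van Mill, Soukup and Szentmiklóssy found conditions under which there are connected spaces, topological groups and locally convex spaces whose pinning down number is less than their density. We give a short proof of all three of their main theorems. Every example comes from one elementary lemma about dense subspaces of powers. The proof also gives an exact ZFC criterion for the existence of connected Tychonoff examples.

## 1. Introduction

The *pinning down number* $\operatorname{pd}(X)$ is the least cardinal $\lambda$ such that, whenever an open neighbourhood $U_x$ is assigned to each $x\in X$, some set of size at most $\lambda$ meets every $U_x$. It is at most the density $\operatorname{d}(X)$. We call $X$ a *pd-example* if $\operatorname{pd}(X)<\operatorname{d}(X)$.

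Let $\mathbf S$ be the class of singular cardinals that are not strong limit. Shelah's Strong Hypothesis (SSH) says that $\operatorname{pp}(\mu)=\mu^+$ for every singular $\mu$. By $T_3$ we mean regular and $T_1$.

### Known results

Banakh and Ravsky [1] constructed $T_1$ pd-examples and, consistently, Hausdorff ones. Juhász, Soukup and Szentmiklóssy [5] proved the equivalence of (i)–(iii) below. The rest of Theorem A comprises the three main theorems of Juhász, van Mill, Soukup and Szentmiklóssy [4, Theorems 1.2–1.4].

**Theorem A.**

1. *The following are equivalent:*
   - (i) $\mathbf S\ne\emptyset$;
   - (ii) *there is a Hausdorff pd-example;*
   - (iii) *there is a zero-dimensional Hausdorff pd-example;*
   - (iv) *there is a pd-example that is a Hausdorff abelian topological group;*
   - (v) *there is a connected, locally connected $T_3$ pd-example.*
2. *If some $\mu\in\mathbf S$ satisfies $\mu\ge\mathfrak c$, then some Hausdorff locally convex real vector space is a pd-example. In particular, so is some arcwise connected, locally arcwise connected Hausdorff abelian group.*
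3. *Under SSH, if there is a connected Tychonoff pd-example, then some $\mu\in\mathbf S$ satisfies $\mu\ge\mathfrak c$.*

The only earlier proof I know starts from the space of [5, Theorem 3.3], which is built from cofinal families in ultraproducts and an independent family. It then tracks pd and d through five further constructions:

- a cone that uses a connected space of Ciesielski and Wojciechowski [2];
- superextensions, using several theorems of Verbeek [9];
- free topological groups;
- Hartman–Mycielski groups;
- free locally convex spaces.

### What is new

We build the examples directly, so no initial pd-example and no preservation theorems are needed. The inequality $\operatorname{pd}<\operatorname{d}$ is verified once, in Lemma 1. The group and the locally convex space are immediate special cases. The connected $T_3$ example is a third special case, and its ingredients are constructed in full in Section 3.

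Write $[\kappa]^{\le\lambda}$ for the family of subsets of $\kappa$ of size at most $\lambda$. Call a pair $(\kappa,\lambda)$ of infinite cardinals **good** if $\kappa\le 2^\lambda$ and $\operatorname{cf}([\kappa]^{\le\lambda},\subseteq)>\kappa$. The second condition says:

> $(*)$ Given at most $\kappa$ members of $[\kappa]^{\le\lambda}$, some $B\in[\kappa]^{\le\lambda}$ is contained in none of them.

It implies $\lambda<\kappa$. Our proof also yields the following result, which appears to be new and does not assume SSH.

**Theorem B.** *The following are equivalent:*

- (a) *there is a good pair $(\kappa,\lambda)$ with $\kappa\ge\mathfrak c$;*
- (b) *some Hausdorff locally convex real vector space is a pd-example;*
- (c) *there is a connected Tychonoff pd-example.*

No result of [4] or [5] is assumed. Beyond elementary facts, we quote two theorems.

- **Hewitt–Marczewski–Pondiczery** [3, 2.3.15]. If $\lambda$ is infinite, $\operatorname{d}(P)\le\lambda$ and $|I|\le2^\lambda$, then $\operatorname{d}(P^I)\le\lambda$.
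- **Shelah** [7, Lemma 8.2]. Under SSH, $\operatorname{cf}([\mu]^{\le\lambda},\subseteq)\le\mu^+$ whenever $\mu$ is singular and $\omega\le\lambda<\mu$.

The second is used only for Theorem A(3), where the earlier proof also relies on it.

## 2. The construction

Operations on a set $P$ act coordinatewise on its powers.

**Lemma 1.** *Let $(\kappa,\lambda)$ be good. Let $P$ be a $T_1$ space with at least two points and $\operatorname{d}(P)\le\lambda$, and fix a point $0\in P$. Let $\Omega$ be a set of at most $\kappa$ maps $P^2\to P$, each sending $(0,0)$ to $0$. Then some power of $P$ has a dense subspace $Y$, closed under $\Omega$, with*
$$\operatorname{pd}(Y)\le\lambda<\operatorname{d}(Y).$$

*Proof.* Put $I=[\kappa]^{\le\lambda}$. Since $|I|\le(2^\lambda)^\lambda=2^\lambda$, the space $P^I$ has a dense set $D$ of size at most $\lambda$. For $g\in D$ and $\alpha<\kappa$ define $g^\alpha\in P^I$ by
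$$
g^\alpha(A)=\begin{cases}0&\text{if }\alpha\in A,\\ g(A)&\text{if }\alpha\notin A.\end{cases}
$$
Let $Y$ be the smallest set that contains all the $g^\alpha$ and is closed under $\Omega$. Then $|Y|\le\kappa$.

*Pinning down.* Let $\mathcal W$ be a family of at most $\kappa$ nonempty basic open subsets of $P^I$. Each $W\in\mathcal W$ depends on finitely many coordinates. These coordinates are subsets of $\kappa$; let $A_W\in I$ be their union. By $(*)$, some $B\in I$ is contained in no $A_W$.

Given $W\in\mathcal W$, choose $g\in D\cap W$ and $\alpha\in B\setminus A_W$. Then $g^\alpha$ agrees with $g$ on the coordinates on which $W$ depends, so $g^\alpha\in W$. Thus the set
$$\{g^\alpha:g\in D,\ \alpha\in B\}\subseteq Y,$$
which has size at most $\lambda$, meets every member of $\mathcal W$. Hence $Y$ is dense in $P^I$ and, as $|Y|\le\kappa$, we have $\operatorname{pd}(Y)\le\lambda$.

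*Density.* Each $y\in Y$ is obtained from finitely many generators $g^\alpha$ by operations that preserve $0$. So there is a finite $F_y\subseteq\kappa$ such that $y(A)=0$ whenever $F_y\subseteq A$.

Let $Z\subseteq Y$ have size at most $\lambda$, and put $A=\bigcup_{z\in Z}F_z\in I$. The nonempty open set $\{y\in P^I:y(A)\ne0\}$ misses $Z$, but it meets the dense set $Y$. So $Z$ is not dense in $Y$. ∎

**Corollary 2.** *If $(\kappa,\lambda)$ is good, then some subgroup of a Cantor cube is a pd-example. If also $\kappa\ge\mathfrak c$, then so is some linear subspace of a power of $\mathbb R$.*

*Proof.* For the first statement take $P=\mathbb Z/2\mathbb Z$ and $\Omega=\{+\}$. For the second take $P=\mathbb R$ and the $\mathfrak c$ operations $(u,v)\mapsto u+rv$, where $r\in\mathbb R$. ∎

## 3. Connected regular examples

When $\kappa<\mathfrak c$, Lemma 1 does not allow enough operations to join points by real segments. We therefore replace the unit interval by a space $J$ of size $\omega_1$. It is a variant of the familiar regular, non-Tychonoff spaces of Thomas [8] and Mysior [6].

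**Lemma 3.** *There is a $T_3$ space $J$ of size $\omega_1$ with distinct points $a,b$ that no clopen set separates.*

*Proof.* Take the graph with vertex set $\mathbb Z\times\omega_1$ in which every $(n,\xi)$ is joined to every $(n+1,\eta)$. Give $(n,\xi)$ height $h=n$, and give such an edge height $h=n+\frac12$. Let $J$ consist of the vertices, the edges, and two more points $a,b$ of heights $+\infty,-\infty$. Topologize it as follows.

- Edges are isolated points.
- A basic neighbourhood of a vertex consists of that vertex and all but finitely many of its edges.
- The basic neighbourhoods of $a$ are the sets $\{h>n\}$, and those of $b$ are the sets $\{h<n\}$, for $n\in\mathbb Z$.

Points are closed. The basic neighbourhoods of vertices are clopen, since they have bounded height and two vertices share at most one edge. For $n\in\mathbb Z$ the sets $\{h\ge n\}$ and $\{h\le n\}$ are closed, and they form neighbourhood bases at $a$ and $b$. So $J$ is $T_3$.

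Let $K$ be a clopen set containing $a$. It contains all vertices of sufficiently large height. Suppose it contains distinct vertices $v_0,v_1,\dots$ of height $n$. Since $K$ is open, it omits only countably many edges at these vertices. So all but countably many vertices $w$ of height $n-1$ have all the edges $wv_k$ in $K$, and each such $w$ lies in $\overline K=K$. By downward induction, $K$ contains infinitely many vertices of every integer height. Hence $b\in\overline K=K$. ∎

Next we need a space that is "locally convex" with $J$ as the parameter interval. We use a lattice of monotone Boolean functions. This idea is adapted from the superextensions used in [4, 9], but none of their theory is needed.

**Lemma 4.** *There are a $T_3$ space $P$ with $2\le|P|\le\omega_1$ and maps $m_x:P^2\to P$, for $x\in J$, such that:*

- (a) *$m_x(u,u)=u$, $\ m_b(u,v)=u$ and $m_a(u,v)=m_a(v,u)$;*
- (b) *$x\mapsto m_x(u,v)$ is continuous for all $u,v\in P$;*
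- (c) *$P$ has a subbase of sets each of which is closed under every $m_x$.*

*Proof.* Let $\Sigma=\{S\subseteq J:a\in S,\ b\notin S\}$. A *support* of a function $t:\Sigma\to\{0,1\}$ is a finite set $F$ with $\{a,b\}\subseteq F\subseteq J$ such that $t(S)$ depends only on $S\cap F$. Let $P$ be the set of functions $\Sigma\to\{0,1\}$ that have a support and are nondecreasing with respect to inclusion. Both constants belong to $P$, and each $F$ supports only finitely many functions. So $2\le|P|\le\omega_1$.

Write $[S]=\{t\in P:t(S)=1\}$. As a subbase take the sets $[U]$ for open $U\in\Sigma$ and the sets $P\setminus[C]$ for closed $C\in\Sigma$. Thus $S\mapsto[S]$ preserves inclusion, openness and closedness.

*$P$ is $T_1$.* Suppose $t(S)=1$ and $s(S)=0$, and let $F$ be a common support. Then $[S\cup(J\setminus F)]$ is open and $[S\cap F]$ is closed. Both contain $t$ and omit $s$.

*$P$ is regular.* It suffices to find a closed neighbourhood of $t$ inside each subbasic set containing $t$. Let $F$ support $t$. In both cases below, $V$ exists because $J$ is regular and $F$ is finite, and both $V$ and $\overline V$ belong to $\Sigma$.

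- If $t\in[U]$ with $U$ open, choose an open $V$ with $U\cap F\subseteq V\subseteq\overline V\subseteq U$. Then
$$t\in[V]\subseteq[\overline V]\subseteq[U].$$
- If $t\notin[C]$ with $C$ closed, choose an open $V\supseteq C$ with $\overline V\cap F=C\cap F$. Then
$$t\in P\setminus[\overline V]\subseteq P\setminus[V]\subseteq P\setminus[C].$$

*The operations.* Define $m_x(u,v)\in P$ by
$$
m_x(u,v)(S)=\begin{cases}\max\{u(S),v(S)\}&\text{if }x\in S,\\ u(S)&\text{if }x\notin S.\end{cases}
$$
Property (a) is immediate. The set $\{x:m_x(u,v)\in[S]\}$ is $\emptyset$, $S$ or $J$, which gives (b). Finally, $u\le m_x(u,v)\le\max\{u,v\}$, so $[S]$ and its complement are closed under $m_x$. This gives (c). ∎

**Corollary 5.** *If $(\kappa,\lambda)$ is good and $\lambda\ge\omega_1$, then there is a connected, locally connected $T_3$ pd-example.*

*Proof.* Apply Lemma 1 to the space $P$ of Lemma 4, any point $0\in P$, and $\Omega=\{m_x:x\in J\}$. We obtain a $T_3$ pd-example $Y\subseteq P^I$ closed under $\Omega$. By (c), the open subsets of $Y$ that are closed under $\Omega$ form a base, and $Y$ is one of them. It remains to show that every such set $W$ is connected.

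Let $u,v\in W$. The map $x\mapsto m_x(u,v)$ is continuous from $J$ to $W$ and sends $b$ to $u$. By Lemma 3, no clopen subset of $W$ separates $u$ from $m_a(u,v)$. Likewise, none separates $v$ from $m_a(v,u)=m_a(u,v)$. So none separates $u$ from $v$. ∎

## 4. Good pairs are necessary

The next proof condenses arguments from [5, Sections 2 and 4], which in part go back to [1].

**Lemma 6.** *If $X$ is a Hausdorff pd-example, then there is a good pair whose first entry is the cardinality of a nonempty open subset of $X$.*

*Proof.* Put $\lambda=\operatorname{pd}(X)$. Every disjoint family of nonempty open sets has size at most $\lambda$. The space $X$ is not discrete, so it is infinite. Being Hausdorff, it has an infinite such family, so $\lambda$ is infinite.

Call a nonempty open set *neat* if all its nonempty open subsets have the same size. Every nonempty open set contains a neat one: take a nonempty open subset of least size. A maximal disjoint family of neat sets therefore has dense union, and it has at most $\lambda$ members. As $\operatorname{d}(X)>\lambda$, some member $G$ has $\operatorname{d}(G)>\lambda$. Put $\kappa=|G|$.

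Given at most $\kappa$ nonempty open subsets of $G$, we can recursively choose distinct points, one from each. The sets are then values of a single neighbourhood assignment on $X$. Hence:

> $(\dagger)$ Given at most $\kappa$ nonempty open subsets of $G$, some $B\in[G]^{\le\lambda}$ meets them all.

For $A\in[G]^{\le\lambda}$ the open set $G\setminus\overline A$ is nonempty. Applying $(\dagger)$ to such sets shows that $(\kappa,\lambda)$ satisfies $(*)$. If $\kappa\le2^\lambda$, we are done. Otherwise put $\theta=2^\lambda<\kappa$. We show that $(\kappa,\theta)$ is good.

If $(*)$ failed for $(\kappa,\theta)$, then $|[\kappa]^{\le\lambda}|\le\kappa\cdot\theta^\lambda=\kappa$. This contradicts $(*)$ for $(\kappa,\lambda)$.

To see that $\kappa\le2^\theta$, choose a family $\mathcal U$ of at most $\kappa$ open subsets of $G$, closed under finite intersections, that contains disjoint neighbourhoods of any two distinct points of $G$. By $(\dagger)$, some $B\in[G]^{\le\lambda}$ meets all its nonempty members. For $x\in G$ let
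$$\mathcal T_x=\{U\cap B:x\in U\in\mathcal U\}.$$
Any two members of $\mathcal T_x$ meet. If $x\ne y$, some member of $\mathcal T_x$ is disjoint from some member of $\mathcal T_y$. So $x\mapsto\mathcal T_x$ is injective, and $\kappa\le2^{2^\lambda}=2^\theta$. ∎

## 5. Good pairs and singular cardinals

What remains is standard cardinal arithmetic.

**Lemma 7.**

- (a) *If $\mu\in\mathbf S$, then $(\mu,\lambda)$ is good for some $\lambda\ge\omega_1$.*
- (b) *If $(\kappa,\lambda)$ is good, then $\lambda^{+\omega}\le\kappa\le2^\lambda$, and so $\lambda^{+\omega}\in\mathbf S$.*
- (c) *Under SSH, if $(\kappa,\lambda)$ is good, then $\kappa\in\mathbf S$.*

*Proof.* (a) Choose $\lambda<\mu$ with $\lambda\ge\omega_1$, $\lambda\ge\operatorname{cf}\mu$ and $2^\lambda\ge\mu$. Let $A_\xi\in[\mu]^{\le\lambda}$ for $\xi<\mu$. For each $\delta$ in a cofinal subset of $\mu$ of size $\operatorname{cf}\mu$, pick a point of $\mu$ outside $\bigcup_{\xi<\delta}A_\xi$. This is possible because the union has size at most $|\delta|\cdot\lambda<\mu$. The chosen points form a set of size at most $\lambda$ contained in no $A_\xi$.

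For (b) and (c), put $c(\theta)=\operatorname{cf}([\theta]^{\le\lambda},\subseteq)$. Then $c(\kappa)>\kappa$, and $c(\theta)=1$ for $\theta\le\lambda$. If $\theta>\lambda$ is regular, every member of $[\theta]^{\le\lambda}$ is bounded in $\theta$, so
$$c(\theta)\le\sum_{\alpha<\theta}c(|\alpha|).\tag{1}$$

(b) By (1) and induction, $c(\lambda^{+n})\le\lambda^{+n}$ for all $n<\omega$. Hence $\kappa\ge\lambda^{+\omega}$.

(c) Shelah's theorem gives $c(\theta)\le\theta^+$ for singular $\theta>\lambda$. By (1) and induction, $c(\theta)\le\theta$ for all regular $\theta$. So $\kappa$ is singular. It is not strong limit, since $\lambda<\kappa\le2^\lambda$. ∎

## 6. Proofs of the theorems

**Proof of Theorem B.** Corollary 2 gives (a)⇒(b), and (b)⇒(c) is clear.

For (c)⇒(a), let $X$ be a connected Tychonoff pd-example and let $G\subseteq X$ be nonempty and open. Choose $x\in G$ and $z\in X\setminus\{x\}$. There is a continuous $f:X\to[0,1]$ with $f(x)=1$ that vanishes outside $G\setminus\{z\}$. By connectedness $f$ is onto, so $f[G]\supseteq(0,1]$ and $|G|\ge\mathfrak c$. Now apply Lemma 6. ∎

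**Proof of Theorem A.**

1. By Lemma 7(a) and Corollaries 2 and 5, (i) implies (iii), (iv) and (v). Each of these implies (ii). By Lemmas 6 and 7(b), (ii) implies (i).
2. Apply Lemma 7(a) and Corollary 2 with $\kappa=\mu$. The last assertion holds because convex sets are arcwise connected.
3. Theorem B gives a good pair $(\kappa,\lambda)$ with $\kappa\ge\mathfrak c$, and $\kappa\in\mathbf S$ by Lemma 7(c). ∎

**Remark.** We also recover the fact that $\mathbf S\ne\emptyset$ does not suffice for a connected Tychonoff pd-example [4, Corollary 3.6]. The hypotheses of that corollary give an infinite $\nu$ with $2^\nu=\mathfrak c>\aleph_\omega$ and $2^\lambda<\lambda^{+\omega}$ for all $\lambda\ge\nu$. Then $\aleph_\omega\in\mathbf S$. For any good pair $(\kappa,\lambda)$, Lemma 7(b) forces $\lambda<\nu$, and $(*)$ gives
$$\kappa<|[\kappa]^{\le\lambda}|\le2^\lambda\le\mathfrak c.$$
By Theorem B, there is no connected Tychonoff pd-example.
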